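\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}

\title{A Short Proof of Random-data Solvability for the Periodic
Navier-Stokes Equations in Negative-order Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng and Cui proved that the Navier-Stokes equations on $\T^N$, $N=2,3$,
almost surely have a unique local solution for randomized data in
$\HH^s(\T^N)$, $-1<s<0$, and they bounded the probability of a short
lifespan. We give a short, self-contained proof of their two theorems,
with the same solution classes and probability bounds. It treats all $s$
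at once, using one random variable and one fixed point argument in one
norm. No Besov space theory is needed.
\end{abstract}

\section{Introduction}

We consider the Navier-Stokes equations on the torus
$\T^N=\R^N/\mathbb{Z}^N$:
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_t u-\Delta u+(u\cdot\nabla)u+\nabla P=0,\\
&\nabla\cdot u=0,\\
&u(0,\cdot)=u_0.
\end{aligned}
\right.
\end{equation}
The unknowns are the velocity $u$ and the pressure $P$, both periodic in
space.

Leray \cite{Le} constructed weak solutions for square integrable data.
The theory of unique local solutions began with Fujita and Kato \cite{FK}.
It was carried to Lebesgue spaces in \cite{FJR,Ka}, to Besov spaces in
\cite{Ca}, and, for small data, to $BMO^{-1}$ in \cite{KT}. All these
spaces are critical or subcritical for the scaling of \eqref{NS}, whereas
$\HH^s$ is supercritical when $s<0$.

Burq and Tzvetkov \cite{BT} showed that supercritical wave equations can
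be solved for randomized data. Their method was applied to \eqref{NS} in
$L^2(\T^3)$ by Zhang and Fang \cite{ZF1} and by Deng and Cui \cite{DC1}.
The range $-1<s<0$ was treated in \cite{DC} for $N=2,3$ and in \cite{ZF2}
for $N\ge3$. The proof in \cite{DC} splits this range in two. It uses
three probabilistic estimates, four bilinear estimates and two fixed point
arguments, one of them in an intersection of three spaces.

The work closest to the present paper is a remark of Nahmod, Pavlovi\'c
and Staffilani \cite[Section 1]{NPS} and a note of Bai and Shen \cite{BS}.
They observe that randomized data lie almost surely in a critical Besov
space. Bai and Shen prove this on $\R^N$ by a Littlewood-Paley
decomposition and then invoke Cannone's theorem \cite{Ca}. That argument
leaves the nonlinear problem to the cited theorem, and it does not address
the solution classes or the lifespan bounds of \cite{DC}. We follow the
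same principle, namely that randomization gains enough integrability for a
deterministic argument to apply. Our aim is to prove the full statements of
\cite{DC} directly and with as little as possible.

We first fix the setting. Let $(e_n)_{n\ge0}$ be a real orthonormal basis
of $L^2(\T^N)$ with
\[
-\Delta e_n=\lambda_n^2e_n,\qquad |e_n(x)|\le 2^{N/2}.
\]
Let $(g_n)_{n\ge0}$ be independent standard Gaussian variables on a
probability space $(\Omega,\mathcal A,\Pr)$. For a nonzero vector field
$f=\sum_n\alpha_ne_n\in\HH^s$, with $\alpha_n\in\R^N$, put
\[
\|f\|_{\HH^s}^2=\sum_n(1+\lambda_n^2)^s|\alpha_n|^2,\qquad
f^\omega=\sum_n g_n(\omega)\alpha_ne_n,\qquad
z(t)=e^{t\Delta}f^\omega .
\]
Since $\E\|f^\omega\|_{\HH^s}^2=\|f\|_{\HH^s}^2$, we may discard a null set
and assume $f^\omega\in\HH^s$ for every $\omega$.

Let $\PP=I+\nabla(-\Delta)^{-1}\nabla\cdot$ be the projection onto
divergence-free fields. As in \cite{DC}, solving \eqref{NS} with
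$u_0=f^\omega$ means solving the integral equation
\begin{equation}\label{mild}
u=z-B(u,u),\qquad
B(u,w)(t)=\int_0^te^{(t-\tau)\Delta}\PP\nabla\cdot(u\otimes w)(\tau)\,d\tau .
\end{equation}
For $u\in L^2((0,T)\times\T^N)$ and $\nabla\cdot f^\omega=0$, this is the
distributional form of \eqref{NS}, as one sees on each Fourier coefficient.

We write $\|\cdot\|_q$ for the norm of $L^q(\T^N)$ and $L^p_TL^q$ for
$L^p(0,T;L^q(\T^N))$. The space $L^m_{\delta;T}L^q$ consists of the $v$
with $t^\delta v\in L^m_TL^q$. A subscript $\sigma$ denotes the
divergence-free subspace. The two theorems of \cite{DC} read as follows.

\begin{theorem}\label{A}
Let $N=2,3$, $-1+\frac N4<s<0$ and $f\in\HH^s_\sigma$. Let
$\frac8{4-N}<m\le\frac{16}{4-N}$, and set $\delta=\frac{4-N}8-\frac1m$ and
$\varrho=\min\{\frac1m,\frac s2+\frac{4-N}8\}$. There are $c_1,c_2>0$ such
that, for each $0<T\le1$, on an event of probability at least
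$1-c_1\exp(-c_2\|f\|_{\HH^s}^{-2}T^{-2\varrho})$, equation \eqref{mild} has
exactly one solution on $[0,T]$ with
\begin{equation}\label{classA}
u-z\in C([0,T];\HH^s_\sigma)\cap L^m_{\delta;T}L^4_\sigma
\cap L^{\frac8{4-N}}_TL^4_\sigma .
\end{equation}
Almost surely, this existence and uniqueness statement holds for some
$T=T_\omega>0$.
\end{theorem}

\begin{theorem}\label{B}
Let $N=2,3$, $-1<s\le-1+\frac N4$ and $f\in\HH^s_\sigma$. There are
$c_1,c_2>0$ such that, for each $0<T\le1$, on an event of probability at
least $1-c_1\exp(-c_2\|f\|_{\HH^s}^{-2}T^{-\frac{1+s}2})$, equation
\eqref{mild} has exactly one solution on $[0,T]$ with
\begin{equation}\label{classB}
u-z\in L^{\frac4{1-s}}_TL^{\frac{2N}{1+s}}_\sigma .
\end{equation}
Almost surely, this existence and uniqueness statement holds for some
$T=T_\omega>0$.
\end{theorem}

The bound in \cite[Theorem 1.2]{DC} also displays a fixed constant
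$\lambda^2$, which is absorbed here in $c_2$. We obtain the two theorems as
the cases $q=4$ and $q=\frac{2N}{1+s}$ of a single statement.

\begin{theorem}\label{C}
Let $N\ge2$, $-1<s<0$ and $4\le q<\infty$, and suppose that
$\gamma:=1+s-\frac Nq>0$. Define $p\in(2,\infty)$ by
$\frac2p+\frac Nq=1$. For $f\in\HH^s$ put
\begin{equation}\label{M}
M=\sup_{0<t\le1}t^{-s/2}\|z(t)\|_q .
\end{equation}
There are $\varepsilon,c_1,c_2>0$, depending only on $N,s,q$, such that for
each $0<T\le1$ the event $\Omega_T=\{T^\gamma M^2\le\varepsilon\}$ satisfies
\begin{equation}\label{prob}
\Pr(\Omega_T)\ge1-c_1\exp\big(-c_2\|f\|_{\HH^s}^{-2}T^{-\gamma}\big).
\end{equation}
On $\Omega_T$, equation \eqref{mild} has exactly one solution with
$v:=u-z\in L^p_TL^q$. Moreover,
\begin{equation}\label{reg}
\|v(t)\|_q\le Mt^{s/2}\quad(0<t\le T),\qquad
v\in C([0,T];\HH^\beta_\sigma)\quad\text{for all }\beta<1+2s .
\end{equation}
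\end{theorem}

\noindent{\bf Remark.} First, the simplification comes from controlling
$\|z(t)\|_q$ at every time instead of in time-integrated norms. This costs
one line, because $\|z(t)\|_q$ is nonincreasing. Existence then reduces to
a beta integral, and the time-integrated norms in \eqref{classA} and
\eqref{classB} are read off from \eqref{reg}.

Next, the individual tools are classical. The moment method is that of
\cite{BT}, and the contraction in a time-weighted norm is that of
\cite{FK,Ka}. The uniqueness argument goes back to \cite{FJR}. The
monotonicity step \eqref{mono} is the heat semigroup form of the inclusion
$B^s_{q,2}\subset B^s_{q,\infty}$, though we do not use these spaces.

Thirdly, the basis may consist of the products of one-dimensional sines and
cosines used in \cite{DC}, or of the plane waves $1$,
$\sqrt2\cos(2\pi k\cdot x)$, $\sqrt2\sin(2\pi k\cdot x)$. The statements in
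\cite{DC} presuppose $\nabla\cdot f^\omega=0$. This follows from
$\nabla\cdot f=0$ for plane waves, but can fail for products. Our treatment
of \eqref{mild} does not use it.

Finally, nothing obtained in the proofs of \cite{DC} about the regularity
of $u-z$ is lost. In the range of Theorem \ref{A} we have
$\frac N2-1<1+2s$, so \eqref{reg} also gives
$u-z\in C([0,T];\HH^{N/2-1}_\sigma)$.

\medskip
Below, $C$ denotes constants depending only on $N,s,q$. Section 2 contains
two linear estimates, and Section 3 contains the proofs of the theorems.

\section{Preliminaries}

In this section $N,s,q,p$ are as in Theorem \ref{C}. The first lemma is the
only place where probability enters.

\begin{lemma}\label{tail}
For every $\lambda>0$,
\[
\Pr(M>\lambda)\le
\exp\Big(q-\frac{\lambda^2}{2^Ne^2\|f\|_{\HH^s}^2}\Big).
\]
In particular, $M<\infty$ almost surely.
\end{lemma}

\begin{proof}
Put $b=-s\in(0,1)$. The heat semigroup is a contraction on $L^q$, so
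$\|z(t)\|_q\le\|z(\tau)\|_q$ for $\tau\le t$. Since
$t^b=\int_0^tb\tau^{b-1}d\tau$, this gives
\begin{equation}\label{mono}
M^2\le\int_0^1b\tau^{b-1}\|z(\tau)\|_q^2\,d\tau .
\end{equation}

Let $k\ge q/2$ be an integer. For fixed $(\tau,x)$, the components of
$z(\tau,x)$ are centered Gaussian variables whose variances add up to at
most
\[
S(\tau)=2^N\sum_n|\alpha_n|^2e^{-2\tau\lambda_n^2}.
\]
We have $\E g_0^{2k}=1\cdot3\cdots(2k-1)\le k^k$. The triangle inequality
in $L^k(\Omega)$, applied to the squares of the components, therefore gives
$\E|z(\tau,x)|^{2k}\le(kS(\tau))^k$. As $\T^N$ has measure one,
\[
\E\|z(\tau)\|_q^{2k}\le\int_{\T^N}\E|z(\tau,x)|^{2k}dx\le(kS(\tau))^k .
\]
For $\tau\le1$ we have
$e^{-2\tau\lambda_n^2}\le e\cdot e^{-\tau(1+\lambda_n^2)}$, and
\[
\int_0^\infty b\tau^{b-1}e^{-\tau(1+\lambda_n^2)}d\tau
=\Gamma(1+b)(1+\lambda_n^2)^s\le(1+\lambda_n^2)^s .
\]
Hence \eqref{mono} and Minkowski's inequality yield
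\[
\|M^2\|_{L^k(\Omega)}\le k\int_0^1b\tau^{b-1}S(\tau)\,d\tau
\le2^Ne\,k\,\|f\|_{\HH^s}^2 .
\]

Let $y=\lambda^2/(2^Ne^2\|f\|_{\HH^s}^2)$. If $y<q$, the asserted bound
exceeds $1$. Otherwise take $k=\lfloor y\rfloor\ge q/2$. Markov's
inequality then gives
$\Pr(M>\lambda)\le(k/(ey))^k\le e^{-k}\le e^{q-y}$.
\end{proof}

The second lemma is a standard smoothing estimate. We include its proof.

\begin{lemma}\label{heat}
For $t>0$ and every matrix field $F$ on $\T^N$,
\begin{align}
\|e^{t\Delta}\PP\nabla\cdot F\|_q&\le Ct^{\frac1p-1}\|F\|_{q/2},
\label{Lq}\\
\|e^{t\Delta}\PP\nabla\cdot F\|_{\HH^{1+2s}}&\le Ct^{-1-s}\|F\|_2 .
\label{Hs}
\end{align}
\end{lemma}

\begin{proof}
Let $G_t$ be the periodic heat kernel and let $j\in\{1,3\}$. Since $G_t$ is
the periodization of the Gaussian, $\|\nabla^jG_t\|_1\le Ct^{-j/2}$. Its
Fourier series gives
\[
\|\nabla^jG_t\|_\infty\le C\sum_{k\ne0}|k|^je^{-4\pi^2t|k|^2}
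\le Ct^{-(j+N)/2}\qquad(t>0).
\]
By H\"older's inequality,
$\|\nabla^jG_t\|_{q/(q-1)}\le Ct^{-\frac j2-\frac N{2q}}$. On functions of
mean zero we have $(-\Delta)^{-1}e^{t\Delta}=\int_t^\infty e^{\tau\Delta}d\tau$.
Therefore
\[
e^{t\Delta}\PP\nabla\cdot F=\nabla\cdot(G_t*F)
+\int_t^\infty\nabla\big(\nabla\cdot\nabla\cdot(G_\tau*F)\big)\,d\tau .
\]
Young's inequality bounds the $L^q$ norm of each term by
$Ct^{-\frac12-\frac N{2q}}\|F\|_{q/2}$. This is \eqref{Lq}, because
$\frac12+\frac N{2q}=1-\frac1p$.

The symbol of $e^{t\Delta}\PP\nabla\cdot$ vanishes at $k=0$ and has norm at
most $2\pi|k|e^{-4\pi^2t|k|^2}$ elsewhere. So \eqref{Hs} follows from
Plancherel's identity and $|k|^{2+2s}e^{-4\pi^2t|k|^2}\le Ct^{-1-s}$.
\end{proof}

We also use the one-dimensional Hardy-Littlewood-Sobolev inequality
\cite[Chapter V, Theorem 1]{St} in the following form: for $2<p<\infty$,
\begin{equation}\label{HLS}
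\Big\|\int_\R|t-\tau|^{\frac1p-1}g(\tau)\,d\tau\Big\|_{L^p(\R)}
\le C_p\|g\|_{L^{p/2}(\R)} .
\end{equation}

\section{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}}

\noindent{\bf Proof of Theorem \ref{C}.}
By \eqref{Lq} and H\"older's inequality,
\begin{equation}\label{key}
\|B(u,w)(t)\|_q\le
C\int_0^t(t-\tau)^{\frac1p-1}\|u(\tau)\|_q\|w(\tau)\|_q\,d\tau .
\end{equation}
This inequality gives both existence and uniqueness. Note that
$\frac\gamma2=\frac1p+\frac s2$.

\medskip
\textit{Step 1: Existence.}
Let $X$ be the Banach space of measurable maps $u:(0,T]\to L^q$ for which
\[
\|u\|_X=\sup_{0<t\le T}t^{-s/2}\|u(t)\|_q<\infty .
\]
Then $\|z\|_X\le M$. Since $s>-1$, we have
$\int_0^t(t-\tau)^{\frac1p-1}\tau^sd\tau=Ct^{\gamma/2}t^{s/2}$. Thus
\eqref{key} gives
\[
\|B(u,w)\|_X\le C_0T^{\gamma/2}\|u\|_X\|w\|_X,\qquad C_0=C_0(N,s,q).
\]
Take $\varepsilon=(8C_0)^{-2}$. Lemma \ref{tail} with
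$\lambda^2=\varepsilon T^{-\gamma}$ gives \eqref{prob}.

On $\Omega_T$ we have $C_0T^{\gamma/2}M\le\frac18$. Hence, for $u,w$ in the
closed ball of radius $2M$ in $X$,
\[
\|B(u,u)\|_X\le\tfrac12M,\qquad
\|B(u,u)-B(w,w)\|_X\le\tfrac12\|u-w\|_X .
\]
So $u\mapsto z-B(u,u)$ is a contraction of this ball, and it has a fixed
point $u$. The difference $v=-B(u,u)$ satisfies the first assertion of
\eqref{reg}. Since $\frac1p+\frac s2>0$, we have $t^{s/2}\in L^p(0,T)$.
Thus $z$, $u$ and $v$ all belong to $L^p_TL^q$.

\medskip
\textit{Step 2: Uniqueness.}
Let $w$ be any solution with $w-z\in L^p_TL^q$. The functions
$\phi=\|u-w\|_q$ and $h=\|u\|_q+\|w\|_q$ belong to $L^p(0,T)$. From
$w-u=B(u,u-w)+B(u-w,w)$ and \eqref{key} we get, for almost every $t$,
\[
\phi(t)\le C\int_0^t(t-\tau)^{\frac1p-1}h(\tau)\phi(\tau)\,d\tau .
\]
Suppose that $\phi=0$ almost everywhere on $(0,a)$, where $a\ge0$, and let
$J=(a,a')\subset(0,T)$. By \eqref{HLS} and H\"older's inequality,
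\[
\|\phi\|_{L^p(J)}\le C_1\|h\|_{L^p(J)}\|\phi\|_{L^p(J)},
\]
with $C_1$ independent of $J$. Divide $(0,T)$ into finitely many intervals
$J$ on which $C_1\|h\|_{L^p(J)}\le\frac12$. Then $\phi$ vanishes on each of
them in turn, so $w=u$.

\medskip
\textit{Step 3: Continuity.}
Since $q\ge4$, we have
$\|(u\otimes u)(\tau)\|_2\le\|u(\tau)\|_q^2\le4M^2\tau^s$. By \eqref{Hs},
\[
\|v(t)\|_{\HH^{1+2s}}\le CM^2\int_0^t(t-\tau)^{-1-s}\tau^s\,d\tau ,
\]
and the last integral is a finite constant independent of $t$. So for
$\beta<1+2s$ the Fourier series of $v(t)$ converges in $\HH^\beta$,
uniformly in $t$. Each Fourier coefficient of $v=-B(u,u)$ is continuous on
$[0,T]$ and vanishes at $t=0$, because $u\otimes u$ is integrable on
$(0,T)\times\T^N$. Hence $v\in C([0,T];\HH^\beta)$. Finally, $v$ is
divergence-free because it takes values in the range of $\PP$. \qed

\medskip
\noindent{\bf Proof of Theorems \ref{A} and \ref{B}.}
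For Theorem \ref{A}, apply Theorem \ref{C} with $q=4$. Then
\[
p=\frac8{4-N},\qquad \gamma=s+\frac{4-N}4\ge2\varrho>0 .
\]
Since $T\le1$, \eqref{prob} implies the required probability bound. We have
$v\in L^p_TL^4_\sigma$. Taking $\beta=s<1+2s$ in \eqref{reg} gives
$v\in C([0,T];\HH^s_\sigma)$. Also
$t^\delta\|v(t)\|_4\le Mt^{\delta+s/2}$, and this lies in $L^m(0,T)$ because
$\delta+\frac s2+\frac1m=\frac\gamma2>0$. This proves \eqref{classA}. That
class is contained in $L^p_TL^4$, so the solution is unique in it.

For Theorem \ref{B}, take $q=\frac{2N}{1+s}\ge8$. Then $p=\frac4{1-s}$ and
$\gamma=\frac{1+s}2$. These are exactly the exponents in \eqref{classB} and
in the required probability bound.

In both cases the event $\{M<\infty\}$ has probability one by
Lemma \ref{tail}. Every $\omega$ in it belongs to $\Omega_{T_\omega}$ for
$T_\omega=\min\{1,(\varepsilon M^{-2})^{1/\gamma}\}>0$. This gives the
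almost sure statements. \qed

\end{document}
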